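\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\Til}[1]{\widetilde{#1}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\Vol}{Vol}
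\DeclareMathOperator{\ch}{ch}

\title[Covolume polynomials and projection from a point]{Covolume polynomials,
Segre classes, and projection from a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Aluffi's theorem that the numerator of $1-\zeta_I$ is a
covolume polynomial, where $\zeta_I$ is the Segre zeta function of a multihomogeneous
ideal. The denominator of $\zeta_I$ is the class of an incidence variety. Projecting
this variety from a point produces the numerator of $1-\zeta_I$ as the class of the
image, and the numerator of $\zeta_I$ as the class of the exceptional divisor. The
rationality of $\zeta_I$ comes out of the same computation. We also show that the
irreducibility hypothesis in the statement about the numerator of $\zeta_I$ must be
imposed in a sufficiently large ambient space.

Aluffi's companion theorems, on sectional log-concavity and on adjoint polynomials, are
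both derived from one elementary statement about Hilbert series.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We reprove here, by shorter routes, the three theorems stated in the introduction of
Paolo Aluffi's paper~\cite{Alu24}. They concern {\em covolume polynomials,} the
polynomials which, up to scaling and limits, represent classes of irreducible
subvarieties of products of projective spaces. The central result is
Theorem~\ref{thm:II}, on Segre classes. Theorem~\ref{thm:I} supplies its log-concavity
consequences, and Theorem~\ref{thm:III} was obtained in~\cite{Alu24} as an application
of it. We devote one section to each.

The first result (Corollary~\ref{cor:slc}) says that restricting a covolume polynomial
to a plane spanned by nonnegative vectors gives a log-concave sequence of coefficients.

\begin{thmintro}\label{thm:I}
Every covolume polynomial is sectional log-concave.
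\end{thmintro}

The point is that nonnegative changes of variables preserve covolume polynomials. Aluffi
deduces this from a connectedness theorem of Olivier Debarre~\cite{Deb96}. Lukas Grund,
June Huh, Mateusz Micha{\l}ek, Hendrik S\"uss, and Botong Wang \cite[\S2]{GHMSW} use
instead a lemma on the components of intersections with general translates.
Theorem~\ref{thm:I} also follows from the theory of dually Lorentzian polynomials of
Julius Ross, S\"uss, and Thomas Wannerer~\cite{RSW}. We observe that a change of variables
is just a change of grading on the coordinate ring. It then suffices to know that the
multidegree of a positively graded domain is a covolume polynomial. This fact is due to
Yairon Cid-Ruiz, Yupeng Li, and Jacob Matherne \cite[Theorem~3.5]{CLM}, and we prove it
from scratch in a few lines (Proposition~\ref{prop:domain}).\smallskip

For the second result, let $I=\{F_0,\dots,F_r\}$ be a set of multihomogeneous forms.
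The {\em Segre zeta function} $\zeta_I(t_1,\dots,t_\ell)$ records the Segre classes of
the schemes that these forms define in products of $\ell$ projective spaces of increasing
dimensions. Let $Q=\prod_i(1+\lambda_i)$, where $\lambda_i$ is the multidegree of $F_i$,
written as a linear form in $t_1,\dots,t_\ell$.

\begin{thmintro}\label{thm:II}
The series $R=Q\cdot(1-\zeta_I)$ and $P=Q\cdot\zeta_I$ are polynomials, and the
homogenization of $R$ is a covolume polynomial. So is the homogenization of $P$, if the
scheme defined by $I$ in a product of projective spaces of large dimensions has
irreducible projectivized normal cone.
\end{thmintro}

Theorem~\ref{thm:main} and Corollary~\ref{cor:main} give the full statements. The only
earlier proof we know is the original one; Cid-Ruiz~\cite{CR25} proves a related result
for a different, `mixed', zeta function. The argument in~\cite{Alu24} starts from the
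rationality of $\zeta_I$, for which it refers to the method of~\cite{Alu17} (see
also~\cite{Jor20}). It goes on to express the numerators through the excess bundle of a
Fulton--MacPherson intersection product, and concludes with a proposition on Chern
classes of globally generated bundles.

We use none of these three steps. Consider the variety $W$ of pairs $(G,x)$, where
$G=(G_0,\dots,G_r)$ is a tuple of forms with the given multidegrees, up to a scalar, and
$x$ is a common zero of the $G_i$. It is a complete intersection, with class $Q$. Project
it from the point $F=(F_0,\dots,F_r)$. Then
\begin{quote}
{\em $R$ is the class of the image, and $P$ is the class of the exceptional divisor.}
\end{quote}
Thus $Q=R+P$ is a version with parameters of the classical formula for projection from a
point: the degree of a variety is the degree of the projection plus the multiplicity at
the center. The proof needs only the basic properties of Segre classes, and does not
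depend on Theorem~\ref{thm:I}.

One clause in Theorem~\ref{thm:II} calls for a comment. In \cite[Theorem~3.6]{Alu24} no
lower bound is placed on the dimensions of the factors. The proof there works in large
dimensions, and asserts that irreducibility of the normal cone does not depend on the
dimensions. That assertion fails, and so does the statement about $P$ in small
dimensions, even for saturated ideals (Examples~\ref{ex:small} and~\ref{ex:sat}). Our
hypothesis is the one that the proof in~\cite{Alu24} actually uses.\smallskip

The third result concerns the adjoint polynomials introduced by Joe Warren~\cite{War96}.

\begin{thmintro}\label{thm:III}
The adjoint polynomial of a convex polyhedral cone in the nonnegative orthant is a
covolume polynomial.
\end{thmintro}

Aluffi proved this for cones sharing a face with the orthant (or with a simplicial cone
in the orthant that encloses them), by combining Theorem~\ref{thm:II} with an integral
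formula for Segre classes of monomial schemes. Guanxi Li~\cite{Li25} removed that
restriction. Li identifies the adjoint with the multidegree of a toric ideal, by means of
Gr\"obner degenerations and regular triangulations. We keep Li's identification, and
obtain it from a Riemann sum (Theorem~\ref{thm:adj}).


\section{Covolume polynomials}\label{S:cov}

The ground field $k$ is algebraically closed, of any characteristic, and varieties are
irreducible. Let $W\subseteq\Pbb^{n_0}\times\cdots\times\Pbb^{n_\ell}$ be a closed
subvariety of codimension~$d$, and let $h_j$ be the hyperplane class of the $j$-th factor.
We denote by $P_W(t_0,\dots,t_\ell)$ the form of degree $d$, of degree at most $n_j$ in
$t_j$, such that $[W]=P_W(h_0,\dots,h_\ell)$. In multi-index notation, the coefficient of
$t^i$ in $P_W$ is $\int h^{n-i}\cap[W]$.

\begin{defin}[{\cite[Definitions 2.1, 2.5]{Alu24}}]
A {\em covolume polynomial} is a limit of polynomials $cP_W$ with $c>0$. (In particular,
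$0$ is one.) A form $P$ is {\em sectional log-concave} if, for every nonnegative
$(\ell+1)\times2$ matrix $A$, the coefficients of $P(A\binom uv)$ form a nonnegative
log-concave sequence with no internal zeros. The zero sequence is allowed.
\qede\end{defin}

\begin{remark}\label{rem:cone}
The $n_j$ can be increased without changing $P_W$. Indeed, the cone over $W$ in
$\prod_j\Pbb^{n_j+c_j}$ is the birational image of the fiber product over $W$ of the
bundles $\Pbb(\cO(-h_j)\oplus\cO^{c_j})$. On the $j$-th bundle, the $a$-th power of the
hyperplane class pushes forward to $h_j^{a-c_j}$ if $a\ge c_j$, and to $0$ otherwise.
\qede\end{remark}

The {\em normalization} operator $N$ sends $u^i$ to $u^i/(i_0!\cdots i_\ell!)$. We will
use the following facts on Lorentzian polynomials, due to Petter Br\"and\'en and
Huh~\cite{BH20}. The class is closed under limits and partial derivatives, and its members
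have nonnegative coefficients and M-convex support (Theorem~2.25). A bivariate form has
Lorentzian normalization exactly when its coefficients are nonnegative and log-concave
with no internal zeros (Example~2.26). Finally, $\int(\sum u_jh_j)^{\dim W}\cap[W]$ is
Lorentzian for nef divisors $h_j$ on a projective variety~$W$ (Theorem~4.6).

The next statement is \cite[Proposition~2.8]{Alu24}, cf.~\cite[Theorem~6]{HMMS}. We
include the standard argument.

\begin{lemma}\label{lem:dual}
Let $P$ be a covolume polynomial. If $u^nP(1/u_0,\dots,1/u_\ell)$ is a polynomial, then
its normalization is Lorentzian. Hence $P$ has M-convex support; and if $\ell=1$, its
coefficients are log-concave with no internal zeros.
\end{lemma}

\begin{proof}
For $W\subseteq\prod_j\Pbb^{n_j}$, the multinomial theorem gives
\[
N\big(u^nP_W(1/u)\big)=\frac1{(\dim W)!}\int\Big(\sum_ju_jh_j\Big)^{\dim W}\cap[W],
\]
which is Lorentzian. We can raise $n$ by Remark~\ref{rem:cone}, and lower it by
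differentiating. So the polynomial part of $u^nP_W(1/u)$ has Lorentzian normalization for
every $n$. This property survives scaling and limits. The last assertions follow because
the reflection $i\mapsto n-i$ preserves M-convexity and log-concavity.
\end{proof}

Now let $D$ be an $\Nbb^{\ell+1}$-graded $k$-algebra, with a chosen list of homogeneous
generators $x_1,\dots,x_s$ of nonzero degrees $w_1,\dots,w_s$. For
$t\in\Rbb_{>0}^{\ell+1}$, put
\[
K_D(t)=\prod_{i=1}^s(1-e^{-w_i\cdot t})\cdot\sum_a(\dim_kD_a)\,e^{-a\cdot t}.
\]
Take a finite graded free resolution of $D$ over the polynomial ring on the $x_i$. Then
$K_D$ is the alternating sum of the exponentials $e^{-b\cdot t}$, where $b$ runs over the
degrees of the generators in the resolution. The {\em multidegree} $C_D(t)$ is the nonzero
homogeneous component of least degree in the Taylor series of $K_D$ at $0$; see
\cite[\S8.5]{MS05}.

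If $D$ is the multihomogeneous coordinate ring of $W\subseteq\prod_j\Pbb^{n_j}$, then
\begin{equation}\label{eq:standard}
C_D=P_W\qquad\text{provided that all $n_j\ge d=\operatorname{codim}W$.}
\end{equation}
Indeed, the resolution gives $K_D(h)=\ch(\cO_W)$. This class is $[W]$ plus terms of higher
codimension \cite[Theorem~18.3(5)]{Ful}, and the $h_j$ satisfy no relation in
degree~$\le d$.

\begin{prop}[{\cite[Theorem~3.5]{CLM}}]\label{prop:domain}
If $D$ is a domain, then $C_D$ is a covolume polynomial.
\end{prop}

\begin{proof}
Introduce new variables $z$ whose degrees are unit vectors. Let $\mu,\mu'$ be squarefree
monomials of degree $w_s$ in disjoint sets of these variables, and set
\[
D'=D[z]/(f),\qquad f=\mu+\mu'-x_s.
\]
This algebra is generated by $x_1,\dots,x_{s-1}$ and the $z$'s. Since $f$ is a
nonzerodivisor of degree $w_s$, we have $K_{D'}=K_D$.

Further, $D'$ is a domain. To see this, let $L$ be the fraction field of $D$. As $f$ has
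leading coefficient $1$ in any monomial order on the $z$'s, $D'$ is a free $D$-module, so
it embeds in $L[z]/(f)$. And $f$ is irreducible in $L[z]$: it is linear in a variable
$z_1$ dividing $\mu$, and its two coefficients $\mu/z_1$ and $\mu'-x_s$ are nonzero and
have no variable in common.

After doing this for each $x_i$, we may assume that the degrees of all generators are
unit vectors. Let $d$ be the height of the ideal of relations among them. Adjoining $d+1$
free variables of each unit degree changes neither $K_D$ nor~$d$, and then
\eqref{eq:standard} applies.
\end{proof}

The substitution $x_s\mapsto\mu+\mu'$ is a variant of the `standardization'
$x_s\mapsto\mu$ of~\cite{CCMM}, which is the tool used in~\cite{CLM}. The second monomial
is what makes primality immediate.

\begin{theorem}[{\cite[Theorem~2.13]{Alu24}}]\label{thm:change}
If $P(t)$ is a covolume polynomial and $A$ is a nonnegative $(\ell+1)\times(m+1)$ matrix,
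then $P(Au)$ is a covolume polynomial.
\end{theorem}

\begin{proof}
By scaling and taking limits, we may assume that $A$ has positive integer entries and
$P=P_W$. By Remark~\ref{rem:cone} and~\eqref{eq:standard}, we may assume $P=C_D$ for a
domain~$D$. Regrade $D$ by giving degree $A^{\mathrm t}a$ to the elements of $D_a$. This
replaces $K_D(t)$ by $K_D(Au)$. Since $P(Au)\ne0$, the new multidegree is $P(Au)$, and
Proposition~\ref{prop:domain} applies.
\end{proof}

\begin{corol}\label{cor:slc}
Every covolume polynomial is sectional log-concave.
\end{corol}

\begin{proof}
Apply Theorem~\ref{thm:change} with $m=1$, and then Lemma~\ref{lem:dual}.
\end{proof}


\section{Segre classes}\label{S:segre}

We use three textbook properties of the Segre class $s(Z,W)$ of a closed subscheme $Z$ of
a variety $W$, with $Z\ne W$.
\begin{enumerate}
\item[(S1)] It commutes with flat pull-back \cite[Proposition~4.2(b)]{Ful}.
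\item[(S2)] It is the push-forward of $(1+E)^{-1}\cap[E]$, where $E=\Pbb(C_ZW)$ is the
exceptional divisor of the blow-up of $W$ along $Z$ \cite[Corollary~4.2.2]{Ful}.
\item[(S3)] Let $W\to X$ be a smooth morphism of nonsingular varieties which restricts to
a closed embedding on $Z$. Then there is an exact sequence of cones
$0\to T_{W/X}|_Z\to C_ZW\to C_ZX\to0$. In particular, $C_ZW$ is locally the product of
$C_ZX$ with an affine space, and $s(Z,X)=c(T_{W/X})\cap s(Z,W)$
\cite[Examples~4.1.6, 4.2.6]{Ful}.
\end{enumerate}

Let $I=\{F_0,\dots,F_r\}$ be a set of nonzero multihomogeneous forms on
$\Pbb^{n_1}\times\cdots\times\Pbb^{n_\ell}$. If $F_i$ has multidegree
$(e_{1i},\dots,e_{\ell i})$, put
\[
\lambda_i(t)=e_{1i}t_1+\cdots+e_{\ell i}t_\ell,\qquad Q(t)=\prod_{i=0}^r(1+\lambda_i(t)).
\]
For $N=(N_1,\dots,N_\ell)$ with all $N_j\ge n_j$, the same forms define a subscheme $Z_N$
of $X_N=\Pbb^{N_1}\times\cdots\times\Pbb^{N_\ell}$. The {\em Segre zeta function} of $I$
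is the power series $\zeta_I(t_1,\dots,t_\ell)$ such that $s(Z_N,X_N)$ pushes forward to
$\zeta_I(h)$ in $A_*(X_N)$ for all~$N$.

Such a series exists. Indeed, for $N'\ge N$ the projection $X_{N'}\dashrightarrow X_N$ is
defined on an open set $U$ which is a vector bundle over $X_N$, and $Z_{N'}\cap U$ is the
inverse image of $Z_N$. By (S1), the truncation map $A_*(X_{N'})\to A_*(U)\cong A_*(X_N)$
sends one Segre class to the other.

\begin{theorem}[{cf.~\cite[Theorems 3.2, 3.5, 3.6]{Alu24}}]\label{thm:main}
The series $R=Q\cdot(1-\zeta_I)$ and $P=Q\cdot\zeta_I$ are polynomials with nonnegative
coefficients, of degrees at most $r$ and $r+1$ respectively. Moreover:
\begin{enumerate}
\item[(a)] The degree-$r$ homogenization of $R$ is a covolume polynomial.
\item[(b)] If $\Pbb(C_{Z_N}X_N)$ is irreducible for some $N$ with all
$N_j\ge\max(n_j,r+1)$, then the degree-$(r+1)$ homogenization of $P$ is a covolume
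polynomial.
\end{enumerate}
\end{theorem}

\begin{corol}\label{cor:main}
Let $f=\sum b_it^i$ be $R$, or else $P$ under the hypothesis in~{\rm(b)}.
\begin{itemize}
\item The homogenization of $f$ has M-convex support.
\item For every nonnegative $\ell\times2$ matrix $A$, the coefficients of $f(A\binom1v)$
are log-concave with no internal zeros. For $\ell=1$, this applies to $f$ itself.
\item If $f$ has degree at most $r_j$ in $t_j$, then
$\sum b_i\,u_0^{i_1+\cdots+i_\ell}u_1^{r_1-i_1}\cdots u_\ell^{r_\ell-i_\ell}$ has
Lorentzian normalization.
\end{itemize}
\end{corol}

The first and third items follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:dual}. For
the second, apply Corollary~\ref{cor:slc} to the homogenization, substituting $t_0=u$ and
$(t_1,\dots,t_\ell)=A\binom uv$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix any $N$ with all $N_j\ge\max(n_j,r+1)$, and write $X=X_N$, $Z=Z_N$. Then
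$F=(F_0,\dots,F_r)$ is a section, with zero scheme $Z$, of the globally generated bundle
$\cN=\bigoplus_i\cO(e_{1i},\dots,e_{\ell i})$, and $c(\cN)=Q(h)$.

\smallskip
{\em The incidence variety.} Let $V=H^0(X,\cN)\oplus k^2$, and let $\Pbb^m$ be the space
of lines in~$V$, with hyperplane class $H$. The summand $k^2$ evaluates to zero, and
serves only to ensure that $m\ge r+2$. Set
\[
W=\{(G,x)\in\Pbb^m\times X\ :\ G(x)=0\}.
\]
This is the projective bundle $\Pbb(\cK)$ over $X$, where $\cK$ is the kernel of
$V\otimes\cO_X\twoheadrightarrow\cN$. So $W$ is a nonsingular variety, and it is a
complete intersection with class $\prod_i(H+\lambda_i(h))$.

The scheme-theoretic fiber of $W$ over the point $F\in\Pbb^m$ is $Z$. As $\cO(H)$ is
trivial on this fiber, the Euler sequence gives $c(T_{W/X}|_Z)=c(\cK|_Z)=Q(h)^{-1}$. By
(S3),
\begin{equation}\label{eq:sZW}
s(Z,W)=Q(h)\cap s(Z,X).
\end{equation}

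\smallskip
{\em The projection.} Let $\Til W$ be the blow-up of $W$ along $Z$, with exceptional
divisor $E$. Projection from the point $F$ gives a morphism
\[
\varphi:\Til W\longrightarrow\Pbb^{m-1}\times X.
\]
If $\eta$ is the hyperplane class of $\Pbb^{m-1}$, then on $\Til W$ we have $\eta=H-E$ and
$H\cdot E=0$. Hence $(1+E)(1-H)=1-\eta$, that is,
\begin{equation}\label{eq:key}
\frac1{1-H}=\frac1{1-\eta}+\frac E{1-\eta}.
\end{equation}
Define forms $\widehat R$ and $\widehat P$ in $t_0,\dots,t_\ell$, of degrees $r$ and
$r+1$, by
\[
\varphi_*[\Til W]=\widehat R(\eta,h),\qquad \varphi_*[E]=\widehat P(\eta,h).
\]
They are uniquely determined, since every factor has dimension at least $r+1$. Their
coefficients are nonnegative, since the cycles are effective.

\smallskip
{\em The two numerators.} Multiplying a class on $\Pbb^{m-1}\times X$ by
$1+\eta+\eta^2+\cdots$ and pushing forward to $X$ amounts to setting $\eta=1$. The same
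holds for $H$ on $\Pbb^m\times X$. So pushing \eqref{eq:key} forward to $X$ gives
\[
Q(h)=\widehat R(1,h)+\widehat P(1,h).
\]
Now $\eta$ restricts to $-E$ on $E$. By (S2), the last term of~\eqref{eq:key} therefore
pushes forward to $s(Z,W)$, and \eqref{eq:sZW} yields
\[
\widehat P(1,h)=Q(h)\,\zeta_I(h),\qquad \widehat R(1,h)=Q(h)\,(1-\zeta_I(h))
\qquad\text{in $A_*(X_N)$.}
\]
As $N$ can be arbitrarily large, $P$ and $R$ have no terms of degree greater than $r+1$
and $r$, respectively. Then, as all $N_j\ge r+1$, we have $P=\widehat P(1,t)$ and
$R=\widehat R(1,t)$ as polynomials, for each $N$ under consideration.

Since $\Til W$ is irreducible, $\varphi_*[\Til W]$ is a nonnegative multiple of the class
of a subvariety. This proves (a). If $\Pbb(C_ZX)$ is irreducible, then so is $C_ZX$,
because this cone has pure dimension $\dim X>\dim Z$. By (S3), $C_ZW$ is irreducible, and
hence so is $E=\Pbb(C_ZW)$. Then $\varphi_*[E]$ is also a nonnegative multiple of the class
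of a subvariety, which proves~(b).
\end{proof}

\begin{remark}
Aluffi also uses the projectivized kernel of an evaluation map
\cite[Proposition~3.9]{Alu24}, in his case for the excess bundle on the blow-up of $X$.
With the same space of sections, the variety by which he realizes $R$ is the cone with
vertex $F$ over $\varphi(\Til W)$. Our $W$ depends only on the multidegrees, and the forms
enter only as the center of projection.
\qede\end{remark}

The proof can be run for any $N\ge n$. It then shows that, if $\Pbb(C_{Z_N}X_N)$ is
irreducible, a covolume polynomial is obtained from the homogenization of $P$ by
discarding the monomials divisible by some $t_j^{N_j+1}$. The following examples, which are
not used elsewhere, show that the conclusion can fail for $P$ itself when $N$ is small.

\begin{example}\label{ex:small}
This is a variation on \cite[Example~3.12]{Alu24}. On $\Pbb^1\times\Pbb^1$, the set
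$I=\{x_0y_0,\,x_0y_1\}$ defines the nonsingular divisor $x_0=0$, whose normal cone is
irreducible. The linear part of $P$ is $t_1$. Its quadratic part is that of $Q$, since
$\deg R\le1$. So $P$ homogenizes to
\[
t_0t_1+(t_1+t_2)^2.
\]
The support contains $t_0t_1$ and $t_2^2$ but not $t_0t_2$, so it is not M-convex. Thus
this is not a covolume polynomial.
\qede\end{example}

\begin{example}\label{ex:sat}
Requiring $I$ to generate a saturated ideal does not help. Take coordinates
$(x_0,a_1,\dots,a_5;\,y_0,y_1)$ on $\Pbb^5\times\Pbb^1$, and let $\fa=(a_1,\dots,a_5)$,
$\fy=(y_0,y_1)$. Let $I$ consist of the cubic monomials in $a$, together with six general
forms in $a,y$ of bidegree $(2,1)$.

The six forms give a $15\times6$ matrix over $k[y]$, of rank $6$ at every $y\ne0$. Its
cokernel is locally free off the origin and has projective dimension $\le1$, so it is
torsion-free. Hence $x_0y_0$ is a nonzerodivisor modulo $(I)$, and $(I)$ is saturated.

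The six forms have no common zero on $\Pbb^4\times\Pbb^1$, so they generate a reduction of
$\fa^2\fy$. Thus $(I)$ is a reduction of $\fa^2(\fa+\fy)$. On $\Pbb^5\times\Pbb^1$ the
factor $\fa+\fy$ is trivial. Therefore the exceptional divisor of the blow-up of $\fa$
maps onto the projectivized normal cone of the scheme defined by $I$, and this
projectivized cone is irreducible.

To compute $\zeta_I$, let $\nu$ be the blow-up of $\fa$ in $X_N$ for large $N$, with
exceptional divisor $B$. The inverse image of $Z_N$ is $2B$, with residual scheme the
complete intersection $B\cap\{y_0=y_1=0\}$, up to integral closure (which does not affect
Segre classes). The residual formula \cite[Proposition~9.2]{Ful} gives
\[
\zeta_I(h)=\nu_*\left(\frac{2B}{1+2B}+\frac{B\,h_2^2}{(1+2B)(1+3B)(1+2B+h_2)^2}\right).
\]
Here $\nu_*B^j$ is $0$ for $1\le j\le4$, is $h_1^5$ for $j=5$, and is divisible by $h_1^6$
for $j>5$. The coefficient of $B^4$ in $(1+2B)^{-3}(1+3B)^{-1}$ is $939$. So the
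coefficient of $t_1^5$ in $P$ is
\[
(1+t_2)^6\,(32+939\,t_2^2+\cdots)=32+192\,t_2+1419\,t_2^2+\cdots,
\]
and $192^2<32\cdot1419$. But if $N(\sum c_\alpha u^\alpha)$ is Lorentzian, then
$c_\alpha^2\ge c_{\alpha+e_i-e_j}c_{\alpha-e_i+e_j}$ \cite[Proposition~4.4]{BH20}. By
Lemma~\ref{lem:dual}, no homogenization of $P$ is a covolume polynomial.
\qede\end{example}


\section{Adjoint polynomials}\label{S:adj}

Let $\cP\subseteq\Rbb_{\ge0}^{\ell+1}$ be a convex polyhedral cone of dimension $\ell+1$,
and let $v_1,\dots,v_s$ span its vertex rays. Choose a triangulation $T$ of $\cP$ using
only these rays. The {\em adjoint polynomial}~\cite{War96} is
\[
\Abb_\cP(t)=\sum_{\sigma\in T}\Vol(\sigma)\prod_{v_i\notin\sigma}(v_i\cdot t),
\]
where $\Vol(\sigma)$ is the absolute value of the determinant of the $v_i$ spanning
$\sigma$. For $t\in\Rbb_{>0}^{\ell+1}$, the integral of $e^{-a\cdot t}$ over $\sigma$
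equals $\Vol(\sigma)/\prod_{v_i\in\sigma}(v_i\cdot t)$. This gives the well-known formula
\begin{equation}\label{eq:laplace}
\Abb_\cP(t)=\prod_{i=1}^s(v_i\cdot t)\cdot\int_\cP e^{-a\cdot t}\,da,
\end{equation}
which shows that $T$ is immaterial. We use the right-hand side as the definition for any
list of nonzero generators of $\cP$, redundant or not. It is always a form of degree
$s-\ell-1$.

\begin{theorem}[{\cite[Theorem~4.3, Corollary~4.11]{Alu24}, \cite{Li25}}]\label{thm:adj}
The adjoint $\Abb_\cP$ is a covolume polynomial. In particular, it is sectional
log-concave and satisfies the conclusions of Lemma~\ref{lem:dual}.
\end{theorem}

\begin{proof}
Let the $v_i$ vary within the orthant. The indicator function of the cone then varies
continuously at every point off its boundary. By dominated convergence, \eqref{eq:laplace}
is continuous in the $v_i$ for each $t$, and so are its coefficients. Rescaling a $v_i$
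multiplies it by a positive constant. We may therefore assume that all
$v_i\in\Nbb^{\ell+1}$.

Let $\Gamma$ and $\Lambda$ be the monoid and the group generated by the $v_i$, and let
$c=[\Zbb^{\ell+1}:\Lambda]$. Each point of $\cP\cap\Lambda$ is the sum of an element of
$\Gamma$ and an element of the finite set
$\Lambda\cap\{\sum\beta_iv_i:0\le\beta_i<1\}$. So for $g=M\sum v_i$ with $M$ a large
integer,
\[
g+(\cP\cap\Lambda)\ \subseteq\ \Gamma\ \subseteq\ \cP\cap\Lambda.
\]
Comparing with Riemann sums over $\epsilon\Lambda$, we obtain
\[
\lim_{\epsilon\to0^+}\ \epsilon^{\ell+1}\sum_{a\in\Gamma}e^{-\epsilon\,a\cdot t}
=\frac1c\int_\cP e^{-a\cdot t}\,da.
\]
Now take the domain $D=k[\Gamma]$, with generators of degrees $v_1,\dots,v_s$. By the last
formula and~\eqref{eq:laplace}, $\epsilon^{-(s-\ell-1)}K_D(\epsilon t)$ tends to
$\Abb_\cP(t)/c\ne0$. Thus $\Abb_\cP=c\,C_D$, and Proposition~\ref{prop:domain} concludes
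the proof.
\end{proof}

\end{document}
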